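\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbb{E}}
\newcommand\calA{\mathcal{A}}
\newcommand\calH{\mathcal{H}}
\newcommand\dist{\mathrm{dist}}
\newcommand\vol{\mathrm{vol}}
\newcommand\id{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE Lebesgue area and inscribed polyhedra\\[2mm] in higher dimension}\\[7mm]
\begin{minipage}{0.85\textwidth}
\centerline{\bf Abstract}
We solve the Ge\"ocze problem for parametric surfaces of dimension $k\ge3$: the Lebesgue area of every continuous map $f:[0,1]^k\to\R^n$ is a limit of areas of inscribed polyhedra. Precisely, there are piecewise affine homeomorphisms $h_j$ of the cube, converging to the identity, and triangulations of vanishing mesh, such that the areas of the affine interpolants of $f\circ h_j$ converge to the Lebesgue area of $f$. The homeomorphisms cannot be omitted. For each $k\ge3$ we construct a H\"older map of zero Lebesgue area whose interpolants have diverging area along every sequence of triangulations of vanishing mesh. For graphs of codimension one no change of parameter is needed, which extends a theorem of Mulholland to all dimensions.
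\end{minipage}
\end{center}

\section{Introduction}
The length of a continuous curve is the limit of the lengths of inscribed polygons. Schwarz's example shows that the corresponding statement for area fails even for a cylinder, unless the polyhedra are chosen with care. Lebesgue \cite{Lebesgue} defined the area of a continuous surface by relaxation, as the smallest limit of the areas of polyhedral surfaces converging uniformly to it. This functional is lower semicontinuous and is the subject of an extensive theory \cite{RadoBook,Cesari}. The competing polyhedra, however, need not have a single vertex on the surface. In 1910 Ge\"ocze conjectured that inscribed polyhedra give the same value (see \cite{Rado,Toralballa}).

The problem was studied, among others, by Huskey \cite{Huskey44,Huskey46} and Rad\'o \cite{Rado}, and Mulholland \cite{Mulholland} proved the conjecture for graphs of continuous functions of two variables. In any dimension $k$, Van Schaftingen \cite{VS} showed that Sobolev maps on $\R^k$ are strong limits of their affine interpolants, which gives convergence of the areas in $W^{1,k}$. For $BV$ functions his method controls the variation up to a constant factor. We are not aware of a previous solution for arbitrary continuous maps in any dimension $k\ge3$.

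In this paper we treat all dimensions $k\ge 3$. A parametric surface is classically considered up to changes of parameter, so that a polyhedron is inscribed in it if it interpolates one of its parametrizations. In this sense we prove the conjecture in every codimension, with no assumption beyond continuity. We also show that the stronger statement, in which the parametrization is fixed and the mesh tends to zero, is false for every $k\ge3$, although it is true for graphs of scalar functions.

The method used for Sobolev maps consists in averaging over the translations of a grid in the domain. It requires control of the derivatives of the map, which the Lebesgue area does not provide. One may instead start from an almost optimal polyhedron, at distance $\delta$ from the surface, and move its vertices onto the surface. But the simplices of this polyhedron may be much smaller than $\delta$, and then the area is lost. Even if they have size $\delta$, each volume changes by an amount of its own order. Moreover, there may be arbitrarily many degenerate simplices, and these have to remain degenerate.

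We therefore work in the target space. We show that an optimal sequence of polyhedra has, in the limit, a single tangent plane at almost every point. We then cut the space into convex cells by successive families of randomly placed hyperplanes, most of which are aligned with these planes. Each cell which meets the surface is labelled by a point of the surface. A point of an approximating polyhedron at which $k+1$ cells meet produces one simplex spanned by their labels, and all other simplices are degenerate. The coarea formula gives the expected total volume with the sharp constant.

The combination of locally adapted grids with a non-sharp estimate on a small remainder has been used by Braides, Conti and Garroni \cite{BCG} for Caccioppoli partitions, and by Kristensen and Rindler \cite{KR} for $BV$ functions. Our analysis of optimal sequences uses the projections of Federer and Fleming \cite{FF} and the invariance argument behind Allard's rectifiability theorem \cite{Allard}. Random hierarchical partitions are a standard tool in metric geometry, see for example \cite{Bartal}. For graphs we combine the averaging of \cite{Huskey46,VS} with the joining of rotated lattices through a uniformly spaced point set, as in \cite{BCG,ABC}. The counterexample uses Assouad's embedding theorem \cite{Assouad}.

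\section{The approximation result and its proof}
Let $X:=[0,1]^k$ and $n\ge k$. A \emph{triangulation} $\tau$ is a finite complex of straight simplices with union $X$, and its mesh $|\tau|$ is the largest diameter of its simplices. For $f:X\to\R^n$ we denote by $I_\tau f$ the map which is affine on each simplex of $\tau$ and agrees with $f$ at the vertices. The area of a Lipschitz map $g:X\to\R^n$ is $\calA(g):=\int_X Jg\,dx$, where $Jg:=\sqrt{\det Dg^TDg}$. Thus
\[
\calA(I_\tau f)=\sum_{[x_0,\dots,x_k]\in\tau}\vol\bigl(f(x_0),\dots,f(x_k)\bigr),
\]
where $\vol$ is the $k$-dimensional volume of the convex hull. The \emph{Lebesgue area} of a continuous map $f$ is
\begin{equation}\label{defL}
L(f):=\inf\Bigl\{\liminf_{j\to\infty}\calA(g_j):\ g_j\text{ piecewise affine},\ g_j\to f\text{ uniformly}\Bigr\}.
\end{equation}
The infimum is attained, by a diagonal argument. It does not change if Lipschitz maps $g_j$ are allowed, since these can be approximated uniformly and in $W^{1,k}$ by piecewise affine maps.

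\bigskip
Our main result is the following.

\begin{theorem}\label{main}
Let $3\le k\le n$ and let $f:X\to\R^n$ be continuous. There are triangulations $\tau_j$ with $|\tau_j|\to0$ and piecewise affine homeomorphisms $h_j:X\to X$, converging uniformly to the identity, such that
\[
\calA\bigl(I_{\tau_j}(f\circ h_j)\bigr)\to L(f).
\]
\end{theorem}

These polyhedra converge uniformly to $f$. All their vertices lie on the surface, and their boundaries are inscribed in $f|_{\partial X}$. The next two statements, proved in Section \ref{secfixed}, address the choice $h_j=\id$.

\begin{theorem}\label{counter}
For every $k\ge3$ there are $n$, constants $c,\beta>0$ and a H\"older continuous map $f:X\to\R^n$ such that $L(f)=0$ and $\calA(I_\tau f)\ge c|\tau|^{-\beta}$ for all triangulations $\tau$ of sufficiently small mesh.
\end{theorem}

\begin{theorem}\label{graph}
Let $k\ge2$, let $\psi:X\to\R$ be continuous and let $f(x):=(x,\psi(x))$. There are triangulations $\tau_j$ with $|\tau_j|\to0$ and $\calA(I_{\tau_j}f)\to L(f)$.
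\end{theorem}

In this section $C$ denotes constants which depend only on $k$ and $n$. We write $B_r(y)$ for closed balls, $G(n,k)$ for the set of $k$-dimensional subspaces of $\R^n$, and $\pi_S$ for the orthogonal projection onto $S$.

We first describe the decompositions used in the proof. A \emph{random subdivision} of a closed cube $Q_0\subset\R^n$ is a random rooted tree of bounded depth, whose nodes $u$ carry compact convex cells $P_u$. Nodes are indexed by finite sequences of integers, and to each index there corresponds a variable $\omega_u$. These variables are independent and uniform in $[0,1]$. The root has depth $1$ and cell $Q_0$. Depending in a Borel way on the variables of its strict ancestors, a node $u$ is either declared a leaf, or given a unit vector $e_u$ and a spacing $s_u>0$. In the second case the \emph{walls} of $u$ are the hyperplanes
\[
\{y:\ e_u\cdot y=s_u(\omega_u+l)\},\qquad l\in\Z,
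\]
and the cells of its children are the nonempty intersections of $P_u$ with the closed slabs between consecutive walls.

We say that $u$ \emph{cuts} $y$ if $y\in P_u$ and $y$ lies on a wall of $u$. A point cut by exactly $q$ nodes belongs to the cells of exactly $q+1$ leaves, and of at most $q+1$ nodes of any given depth. Its \emph{type} is the nondecreasing list of the depths of these $q$ nodes, and its \emph{weight} $W(y)$ is the product of their spacings.

Let $g:X\to Q_0$ be affine on the simplices of a triangulation $\tau_0$. The subdivision is in \emph{general position} for $g$ if, for each simplex $\sigma\in\tau_0$ of any dimension and each $x\in\sigma$, the functions $e_u\cdot g|_\sigma$, with $u$ cutting $g(x)$, have linearly independent differentials. Then at most $k$ nodes cut $g(x)$, and we call $x$ a \emph{junction} if exactly $k$ do. Its type and weight are those of $g(x)$. There are finitely many junctions, and they lie in the interiors of $k$-simplices on which $g$ is injective. In such interiors we let $S_x\in G(n,k)$ be the range of $Dg(x)$.

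The proof uses Lemmas \ref{lemlimit}, \ref{lemcount} and \ref{lemmove}, which are stated and proved after it.

\begin{proof}[Proof of Theorem \ref{main}]
If $|\tau_j|\to0$ and $h_j\to\id$ uniformly, then $I_{\tau_j}(f\circ h_j)\to f$ uniformly, and the lower bound follows from \eqref{defL}. We may therefore assume that $L:=L(f)<\infty$. Fix $\eta\in(0,1/7]$ with $1/\eta$ an integer. It suffices to find $\tau$ and $h$ with
\begin{equation}\label{goal}
|\tau|\le\eta,\qquad\|h-\id\|_\infty\le C\eta,\qquad\calA(I_\tau(f\circ h))\le L+C\eta(1+L).
\end{equation}

\smallskip
\emph{Step $1$. We select a compact set which carries most of the area.}

Let $g_j\to f$ uniformly, with $g_j$ piecewise affine and $\calA(g_j)\to L$, and let $Q_0$ contain all the images. Let $V_j$ be the image of the measure $Jg_j\,dx$ under the map $x\mapsto(g_j(x),S_x)$. Up to a subsequence, $V_j$ converges weakly to a measure $V$ on $Q_0\times G(n,k)$. We denote by $\mu_j$ and $\mu$ the projections of $V_j$ and $V$ on $\R^n$, so that $\mu(\R^n)=L$. By Lemma \ref{lemlimit}, $V$ is concentrated on the graph of a Borel map $T:\R^n\to G(n,k)$.

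Let $X_1,\dots,X_m$ be the closed cubes of the grid of side $\eta$ in $X$, together with their $(k-1)$-dimensional faces contained in $\partial X$. We set
\[
K_i:=f(X_i),\qquad N:=2n+nm,\qquad\theta:=\eta^{k+1}N^{-k}.
\]
By Lusin's theorem there is a nonempty compact set $E$ with $\mu(\R^n\setminus E)<\theta$, such that the restrictions to $E$ of $T$ and of the characteristic functions of the $K_i$ are continuous. In particular each $E\setminus K_i$ is compact. Define
\begin{equation}\label{defG}
E_\delta:=\{y\in E:\ \dist(y+z,E)<\eta\delta\ \text{ for all }z\in T(y)\text{ with }|z|\le\sqrt n\,\delta\}.
\end{equation}
Using Lemma \ref{lemlimit} for the third property, we fix $\delta>0$ so small that
\begin{align}
&|\pi_{T(y)}-\pi_{T(y')}|<\theta\quad\text{if }y,y'\in E\text{ and }|y-y'|\le3\sqrt n\,\delta/\theta,\label{propa}\\
&y\in K_i\quad\text{if }y\in E\text{ and }\dist(y,K_i)\le2\sqrt n\,\delta,\label{propb}\\
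&\mu(\R^n\setminus E_\delta)<2\theta.\label{propc}
\end{align}

\smallskip
\emph{Step $2$. We construct a random subdivision and label its leaves.}

At the depths $1,\dots,n$ we use the coordinate directions, with spacing $\delta/\theta$. For each node $v$ of depth $n+1$ we choose a point $p_v\in E$ nearest to $P_v$, and an orthonormal basis $e^v_1,\dots,e^v_n$ whose first $k$ vectors span $T_v:=T(p_v)$. In the subtree with root $v$, at depth $n+i$ with $1\le i\le n$, we use the direction $e^v_i$. The spacing is $\delta$ if $i\le k$ and $\eta\delta$ if $i>k$.

Let $u$ be a node of depth $2n+1$. Its cell is contained in a box, the intersection of the last $n$ slabs, whose centre we call $c_u$. If $\dist(P_u,E)\le\delta$, we declare $u$ a leaf and choose as its label $y_u$ a point of $E$ nearest to $c_u$.

The other cells are treated in rounds. If a cell $P$ contains a point which belongs to all the sets $K_i$ that meet $P$, we declare it a leaf and take this point as its label. Otherwise the sets $P\setminus K_i$, with $K_i\cap P\ne\emptyset$, form a relatively open cover of $P$. We choose $s>0$ such that $\sqrt n\,s$ is smaller than a Lebesgue number of this cover, and subdivide $P$ successively in the $n$ coordinate directions, with spacing $s$. Each resulting cell meets fewer of the $K_i$ than $P$ does, and enters the next round. There are at most $m$ such subdivisions along any branch, so all nodes other than leaves have depth at most $N$. All choices can be made in a Borel way.

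For every leaf $u$ we have
\begin{equation}\label{labels}
|y_u-y|\le2\sqrt n\,\delta\ \text{ for all }y\in P_u,\qquad y_u\in K_i\ \text{ whenever }P_u\cap K_i\ne\emptyset.
\end{equation}
For the leaves produced by the rounds both properties hold by construction. For the others we have $|y_u-c_u|\le\delta+\sqrt n\,\delta/2$ and $|c_u-y|\le\sqrt n\,\delta/2$. This gives the first property, and the second follows from \eqref{propb}.

\smallskip
\emph{Step $3$. We estimate the volume spanned by the labels.}

By Lemma \ref{lemcount} the subdivision is almost surely in general position for all $g_j$. Let $x$ be a junction of $g_j$, let $y:=g_j(x)$, and let $\nu(x)$ be the volume spanned by the labels of the $k+1$ leaves containing $y$. We denote by $\Sigma_j$ the sum of $\nu(x)$ over all junctions of $g_j$.

A node $u$ which cuts $y$ has two children containing $y$. In the subtree of each of them we choose a leaf containing $y$, and we let $\xi_u$ be the difference of the two labels. The $k$ pairs of leaves obtained in this way are the edges of a spanning tree on the $k+1$ leaves. Therefore
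\begin{equation}\label{wedge}
k!\,\nu(x)=\Bigl|\bigwedge_{u\text{ cuts }y}\xi_u\Bigr|.
\end{equation}
By \eqref{labels} we have $|\xi_u|\le C\delta$. This gives $|\xi_u|\le C\theta s_u$ if $u$ has depth at most $n$, and $|\xi_u|\le Cs_u/\eta$ if its depth is between $n+1$ and $2n$. If the depth is larger, both labels lie in cells which contain $y$ and have diameter at most $\sqrt n\,s_u$, so that $|\xi_u|\le Cs_u$. Hence
\begin{equation}\label{crude}
\nu(x)\le C\eta^{-k}W(y),
\end{equation}
with an additional factor $\theta$ if $y$ is cut by a node of depth at most $n$.

Let $U$ be the open set of pairs $(y,S)$ for which there is $y'\in E_\delta$ with
\begin{equation}\label{defU}
|y-y'|<\eta\delta,\qquad|\pi_S-\pi_{T(y')}|<\theta,
\end{equation}
and let $G_j:=\{x:(g_j(x),S_x)\in U\}$. By \eqref{propc} and weak convergence,
\[
\limsup_{j\to\infty}\int_{X\setminus G_j}Jg_j\,dx\le2\theta.
\]
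If $x\in G_j$ and $g_j(x)\in P_v$, with $v$ of depth $n+1$, then the point $y'$ in \eqref{defU} satisfies $|y'-p_v|\le2\eta\delta+\sqrt n\,\delta/\theta$. By \eqref{propa},
\begin{equation}\label{tilt}
|\pi_{T(y')}-\pi_{T_v}|<\theta,\qquad|\pi_{S_x}e^v_i|\le2\theta\quad\text{for }i>k.
\end{equation}

We now apply Lemma \ref{lemcount} and \eqref{crude} to three classes of junctions: those outside $G_j$, those whose type contains a depth at most $n$, and those in $G_j$ whose type contains a depth between $n+k+1$ and $2n$. Each class gains a factor $\theta$, the last one by \eqref{tilt}. Since there are at most $N^k$ types, their contribution to $\limsup_j\Ex\Sigma_j$ is at most
\begin{equation}\label{errors}
C\eta^{-k}N^k\theta(1+L)=C\eta(1+L).
\end{equation}

Consider a remaining junction $x$. The point $y=g_j(x)$ lies in a single cell $P_v$ of depth $n+1$. All nodes of depth $2n+1$ containing $y$ are leaves, because $\dist(y,E)<\delta$. Two nodes of the same depth cannot both cut $y$, since their walls are parallel. The type of $x$ is therefore $(n+1,\dots,n+k)$, and $W(y)=\delta^k$.

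Let $u$ be a leaf containing $y$. The vector $c_u-y$ has length at most $\sqrt n\,\delta$, and its component orthogonal to $T_v$ has length at most $C\eta\delta$. With $y'$ as in \eqref{defU} and $z:=\pi_{T(y')}(c_u-y)$, we obtain from \eqref{tilt} and $\theta\le\eta$ that $|c_u-(y'+z)|\le C\eta\delta$. Since $y'\in E_\delta$, it follows that $|y_u-c_u|=\dist(c_u,E)\le C\eta\delta$, and hence
\[
|y_u-y-\pi_{T_v}(c_u-y)|\le C\eta\delta.
\]
Consider now the two leaves chosen for the cutting node of depth $n+i$. Their centres have the same coordinates along $e^v_1,\dots,e^v_{i-1}$. Their coordinates along $e^v_i$ differ by exactly $\delta$, and the others by at most $\delta$. Up to errors $C\eta\delta$, the vectors in \eqref{wedge} thus lie in $T_v$ and form a triangular matrix with diagonal entries $\pm\delta$. We conclude that
\[
k!\,\nu(x)\le(1+C\eta)\delta^k=(1+C\eta)W(y).
\]
By Lemma \ref{lemcount}, these junctions contribute at most $(1+C\eta)\calA(g_j)$ to $\Ex\Sigma_j$.

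Combining this bound with \eqref{errors} and Fatou's lemma, we find a realization of the subdivision which is in general position for all $g_j$ and satisfies $\liminf_j\Sigma_j\le L+C\eta(1+L)$. We fix this realization. It has finitely many cells, and each cell disjoint from some $K_i$ has positive distance from it. We can therefore fix $j$ such that $\|g_j-f\|_\infty$ is smaller than all these distances and, with a larger $C$,
\begin{equation}\label{sigma}
\Sigma_j\le L+C\eta(1+L).
\end{equation}
Writing $g:=g_j$, we deduce from \eqref{labels} that for every leaf $u$
\begin{equation}\label{attained}
x\in X_i\ \text{ and }\ g(x)\in P_u\quad\Longrightarrow\quad y_u\in f(X_i).
\end{equation}

\smallskip
\emph{Step $4$. We construct a labelled triangulation with at most one nondegenerate simplex for each junction.}

Let $\tau_0$ be the triangulation of $g$. We choose a refinement $\tau'$ with $|\tau'|\le\eta$, such that the image of each simplex lies on one closed side of each wall. The set of leaves containing $g(x)$ is then constant on the relative interior of each $\sigma\in\tau'$. We call it $M(\sigma)$, and note that it can only increase on passing to a face. We order the leaves arbitrarily. Let $\tau$ be the barycentric subdivision of $\tau'$, and assign to the barycentre of $\sigma$ the first leaf of $M(\sigma)$, together with its label.

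A $k$-simplex of $\tau$ corresponds to a flag $\sigma_0\subset\dots\subset\sigma_k$ in $\tau'$. If two of its leaves coincide, its labels span zero volume. Suppose that the leaves are distinct. Then the sets $M(\sigma_i)$ decrease strictly, and so $\#M(\sigma_i)=k+1-i$. In particular $\sigma_0$ is a junction, and $M(\sigma_i)$ is obtained from $M(\sigma_{i-1})$ by removing its first element. Hence all $M(\sigma_i)$ are determined by $\sigma_0$, and the labels span the volume $\nu(\sigma_0)$.

We claim that $\sigma_0$ determines the flag. All $\sigma_i$ lie in the $k$-simplex of $\tau_0$ which contains $\sigma_0$ in its interior. The nodes which cut the image of the relative interior of $\sigma_i$ are the $k-i$ nodes at which the branches leading to $M(\sigma_i)$ separate. The corresponding walls are also determined by $M(\sigma_i)$. By general position their preimages define an $i$-dimensional affine space, which must be the affine hull of $\sigma_i$. Inside it, the affine hull of $\sigma_{i-1}$ is given by one further wall, belonging to a node $u$. Exactly one child of $u$ has leaves of $M(\sigma_i)$ in its subtree, and this prescribes the side of the wall on which $\sigma_i$ lies. At most one $i$-simplex of $\tau'$ in this affine space has the facet $\sigma_{i-1}$ and lies on the prescribed side. The claim follows by induction on $i$.

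The total volume spanned by the labels of the $k$-simplices of $\tau$ is thus at most $\Sigma_j$.

\smallskip
\emph{Step $5$. We move the vertices to points where $f$ takes the prescribed values.}

For each vertex $x$ of $\tau$ we choose a set $X_i$ containing it, which is a boundary face if $x\in\partial X$ and a cube otherwise. By \eqref{attained} there is $x'\in X_i$ such that $f(x')$ is the label of $x$. We perturb the points $x'$ into the relative interiors of their sets $X_i$, so that they become distinct from each other and from all vertices. Since $f$ is continuous, this can be done changing the total volume by less than $\eta$. Lemma \ref{lemmove} gives a piecewise affine homeomorphism $h$ with $\|h-\id\|_\infty\le C\eta$ and $h(x)=x'$ for all vertices $x$. Then $\calA(I_\tau(f\circ h))\le\Sigma_j+\eta$, and \eqref{sigma} yields \eqref{goal}.
\end{proof}

\begin{remark}\rm
The assumption $k\ge3$ enters only in Lemma \ref{lemmove}, where boundary vertices have to move past each other. The argument does not cover parametric surfaces with $k=2$, whose boundary vertices must keep their cyclic order.
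\end{remark}

We now give the three lemmas. The first describes the limit of an optimal sequence.

\begin{lemma}\label{lemlimit}
Let $g_j$, $V$ and $\mu$ be as in Step $1$. Then $V$ is concentrated on the graph of a Borel map $T:\R^n\to G(n,k)$. If $E$ is compact, $T|_E$ is continuous and $\eta\in(0,1)$, the sets \eqref{defG} satisfy $\mu(E\setminus E_\delta)\to0$ as $\delta\to0$.
\end{lemma}

The proof rests on the fact that, by \eqref{defL}, uniformly small Lipschitz modifications of the $g_j$ cannot save a fixed amount of area.

\begin{proof}
\emph{Step $1$. We show that $\limsup_{r\to0}r^{-k}\mu(B_r(y))>0$ for $\mu$-almost every $y$.}

Otherwise, by Egorov's theorem, there is a compact set $F$ with $\mu(F)>0$ on which $r^{-k}\mu(B_r(y))\to0$ uniformly. Let $\Omega$ be the union of the closed cubes $Q$ of a grid of side $r$ which satisfy $\dist(Q,F)\le\sqrt n\,r$. The cubes meeting $F$ lie in the interior $\Omega^\circ$, and $\mu(Q)=o(r^k)$ uniformly for $Q\subset\Omega$.

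We apply the Federer--Fleming projections to $g_j$. Successively for $d=n,\dots,k+1$, in each open $d$-face contained in $\Omega^\circ$ we project radially onto the boundary of the face. The centre $c$ is taken in the concentric face of half the size and outside the current image, which is compact and $\calH^d$-null. The resulting map is again Lipschitz. At a point with image $y$ the Jacobian is multiplied by at most $(Cr/|y-c|)^k$, and the mean of this factor over $c$ is bounded, since $k<d$. Points never leave a closed cube containing them, and a face belongs to at most $2^n$ cubes. The centres can therefore be chosen so that, for each cube $Q$, the final area over $g_j^{-1}(Q)$ is at most $C\mu_j(Q)$.

The part of the image in $\Omega^\circ$ now lies in the $k$-skeleton. If $r$ is small and $j$ is large, each open $k$-face in $\Omega^\circ$ receives area less than $r^k$. It thus contains a point outside the image, from which we project once more. We obtain a Lipschitz map $g$ with $\|g-g_j\|_\infty\le\sqrt n\,r$, whose Jacobian vanishes almost everywhere on $g_j^{-1}(Q)$ for each $Q\subset\Omega^\circ$. Hence
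\[
\calA(g)\le\mu_j(\R^n\setminus\Omega^\circ)+C\sum_{Q\subset\Omega,\ Q\cap\partial\Omega\ne\emptyset}\mu_j(Q).
\]
As $j\to\infty$ the upper limit of the right-hand side is at most $L-\mu(F)+C\mu(\Omega\setminus F)$. The last term tends to zero with $r$, and this contradicts \eqref{defL}.

\smallskip
\emph{Step $2$. We show that $V$ is asymptotically stationary at almost every point.}

We disintegrate $V=\mu\otimes V_y$ and set $\Pi(y):=\int\pi_S\,dV_y(S)$. We claim that for $\mu$-almost every $y$, as $r\to0$,
\begin{equation}\label{stationary}
\sup\Bigl\{\int\Pi:DY\,d\mu:\ Y\in C^1_c(B_r(y)^\circ;\R^n),\ |DY|\le1\Bigr\}=o\bigl(\mu(B_r(y))\bigr).
\end{equation}
If not, the Vitali--Besicovitch covering theorem gives $a>0$ with the following property. For every $r>0$ there are finitely many disjoint balls of radius less than $r$, and fields as in \eqref{stationary} supported in them, whose sum $Y$ satisfies $\int\Pi:DY\,d\mu\ge a$. We have $|Y|\le r$ and $|DY|\le1$. Expanding the Jacobian, for small $s>0$ we obtain
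\[
\lim_{j\to\infty}\calA\bigl((\id-sY)\circ g_j\bigr)\le L-sa+Cs^2L.
\]
Fixing $s$ small and letting $r\to0$, we again contradict \eqref{defL}.

\smallskip
\emph{Step $3$. We deduce an approximate invariance under translations, and conclude.}

Let $y$ be a Lebesgue point of $\Pi$ with respect to $\mu$ at which the conclusions of the first two steps hold, and let $T(y)$ be the range of $\Pi(y)$. For fixed $\kappa\in(0,1/8]$ we have, uniformly for $z\in T(y)$ with $|z|\le r/2$,
\begin{equation}\label{translate}
\mu(B_{\kappa r}(y))\le\mu(B_{2\kappa r}(y+z))+o\bigl(\mu(B_r(y))\bigr).
\end{equation}
Indeed, let $0\le\varphi\le1$ be a cut-off function between $B_{\kappa r}(y)$ and $B_{2\kappa r}(y)$, with $|D\varphi|\le2/(\kappa r)$. Write $z=\Pi(y)\xi$, where $|\xi|/r$ is bounded by a constant depending on $y$. With $Y_t:=\varphi(\cdot-tz)\xi$ we have
\[
\frac d{dt}\int\varphi(\cdot-tz)\,d\mu=-\int\Pi(y):DY_t\,d\mu,\qquad 0\le t\le1.
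\]
The right-hand side is $o(\mu(B_r(y)))$, by \eqref{stationary} and the Lebesgue point property. This proves \eqref{translate}.

If $\dim T(y)>k$, we can find at least $\kappa^{-k-1}/C$ admissible vectors $z$ for which the balls $B_{2\kappa r}(y+z)\subset B_r(y)$ are disjoint. For a fixed small $\kappa$ and all small $r$, \eqref{translate} then gives $\mu(B_{\kappa r}(y))\le\frac12\kappa^k\mu(B_r(y))$. By iteration $r^{-k}\mu(B_r(y))\to0$, contrary to Step 1. Since $V_y$-almost every $k$-plane is contained in $T(y)$, we conclude that $\dim T(y)=k$ and that $V_y$ is the Dirac mass at $T(y)$.

For the last assertion we take $r:=2\sqrt n\,\delta$ and $\kappa:=\eta/(8\sqrt n)$. If $y\in E\setminus E_\delta$, one of the balls $B_{2\kappa r}(y+z)$ in \eqref{translate} is disjoint from $E$. Almost every point of $E$ is a $\mu$-density point, so the functions
\[
q_\delta(y):=\chi_{E\setminus E_\delta}(y)\,\frac{\mu(B_{\kappa r}(y))}{\mu(B_r(y))}\le1
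\]
tend to zero $\mu$-almost everywhere. On the other hand, partitioning $\R^n$ into cubes $Q$ of diameter $\kappa r$, we find
\[
\int\frac{\mu(B_r(y))}{\mu(B_{\kappa r}(y))}\,d\mu(y)\le\sum_Q\mu(\{\dist(\cdot,Q)\le r\})\le C\kappa^{-n}L.
\]
By the Cauchy--Schwarz inequality, $\mu(E\setminus E_\delta)^2\le C\kappa^{-n}L\int q_\delta\,d\mu\to0$.
\end{proof}

\begin{lemma}\label{lemcount}
Let $g:X\to Q_0$ be piecewise affine. A random subdivision is almost surely in general position for $g$. Let $G\subset X$ be a Borel set and $(t_1,\dots,t_k)$ a type. Assume that the constants $\lambda_1,\dots,\lambda_k\ge0$ satisfy $|\pi_{S_x}e_u|\le\lambda_q$ whenever $x\in G$, $S_x$ is defined, $u$ has depth $t_q$ and is not a leaf, and $g(x)\in P_u$. Then
\[
\Ex\sum_xW(g(x))\le k!\,\lambda_1\cdots\lambda_k\int_GJg\,dx,
\]
where the sum runs over the junctions in $G$ of type $(t_1,\dots,t_k)$. The choice $\lambda_q=1$ is always admissible.
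\end{lemma}

\begin{proof}
We order the indices of the nodes first by depth and then lexicographically. Conditionally on the variables preceding $\omega_u$, the cell $P_u$, the vector $e_u$, the spacing $s_u$ and the walls of all preceding nodes are fixed, while $\omega_u$ is uniform.

Fix a simplex $\sigma$, a node $u$, and finitely many walls of preceding nodes. If the differential of $e_u\cdot g|_\sigma$ depends linearly on those associated with these walls, then $e_u\cdot g$ is constant on the intersection of their preimages in $\sigma$. Almost surely no wall of $u$ corresponds to this value. There are countably many such choices, and the first assertion follows.

For the estimate we may assume that $G$ lies in the interior of a $k$-simplex on which $g$ is injective. For $0\le q\le k$, let $Z_q$ be the set of points of $g(G)$ of type $(t_1,\dots,t_q)$, and set
\[
m_q:=\Ex\int_{Z_q}W\,d\calH^{k-q}.
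\]
Then $m_0=\int_GJg\,dx$, and it suffices to prove that $m_q\le q\lambda_qm_{q-1}$.

For a non-leaf $u$ of depth $t_q$, let $Z^u$ be the set of points of $g(G)\cap P_u$ which are cut by exactly $q-1$ of the nodes preceding $u$, with depths $t_1,\dots,t_{q-1}$. Let $W^u$ be the product of the spacings of these nodes. By general position, $Z^u$ lies in finitely many $(k-q+1)$-dimensional affine subspaces of the plane of $g(G)$. Up to an $\calH^{k-q+1}$-null set, $Z^u\subset Z_{q-1}\cap P_u$ and $W^u=W$ on $Z^u$.

A point of $Z_q$ whose last cutting node is $u$ belongs to $Z^u$ and to a wall of $u$, and has weight $s_uW^u$. Conditionally on the preceding variables, the expected contribution of these points is therefore at most
\[
\int_\R\int_{Z^u\cap\{e_u\cdot y=r\}}W^u\,d\calH^{k-q}\,dr\le\lambda_q\int_{Z^u}W^u\,d\calH^{k-q+1},
\]
by the coarea formula. We take expectations and sum over $u$. Since each point of $Z_{q-1}$ lies in at most $q$ cells of depth $t_q$, we obtain $m_q\le q\lambda_qm_{q-1}$.
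\end{proof}

\begin{lemma}\label{lemmove}
Let $k\ge3$ and $\eta\le1/7$. Let $x_1,\dots,x_l,x'_1,\dots,x'_l$ be distinct points of $X$, with $|x_i-x'_i|_\infty\le\eta$, and with $x_i\in\partial X$ if and only if $x_i'\in\partial X$. There is a piecewise affine homeomorphism $h$ of $X$ with $h(x_i)=x'_i$ for all $i$ and $\|h-\id\|_\infty\le C\eta$.
\end{lemma}

\begin{proof}
For each $i$ choose $z_i\in\eta\Z^k$ such that $O_i:=X\cap(z_i+(-3\eta,3\eta)^k)$ contains $x_i$ and $x'_i$. The sets $O_i\setminus\partial X$ and $O_i\cap\partial X$, when nonempty, are connected manifolds of dimension at least two. In one of them we can join $x_i$ to $x_i'$ by a polygonal arc which avoids the other $2l-2$ points. Pushing along this arc, we obtain a piecewise affine homeomorphism of $X$ which is supported in $O_i$, maps $x_i$ to $x'_i$ and fixes the other points.

We compose these homeomorphisms, grouping together those for which $z_i$ has the same residue modulo $6\eta\Z^k$. Within a group the sets $O_i$ are equal or disjoint, so its composition moves points by at most $6\sqrt k\,\eta$. There are at most $6^k$ groups.
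\end{proof}

\section{Interpolation of a fixed parametrization}\label{secfixed}
The map in Theorem \ref{counter} will be constant along a family of curves which cross the cube. It will be so rough in the transversal directions that an interpolant of moderate area must have, in nearly every simplex, two vertices almost on the same curve. The triangulation then transports the same $k$-tuples of curves through the whole cube. We arrange the curves so that each $k$-tuple has its orientation reversed somewhere, which is incompatible with the simplices being straight.

We set $p:=k-1$ and, for $a=(a_1,\dots,a_k)\in(\R^p)^k$,
\[
\Delta(a):=\det(a_2-a_1,\dots,a_k-a_1).
\]
A \emph{shear} is a map of $\R^p$ of the form $H(x)=x+\varphi(\ell\cdot x)\xi$, where $\ell$ and $\xi$ are orthogonal unit vectors. Its inverse is obtained by changing the sign of the profile $\varphi$. Lemmas \ref{lemshear} and \ref{lemrough} below provide the shears and the rough map that we need.

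\begin{proof}[Proof of Theorem \ref{counter}]
In this proof constants may depend on the construction, but not on the triangulation.

\smallskip
\emph{Step $1$. We define the map.}

Let $\alpha$ and the shears $H_1,\dots,H_m$, with profiles $\varphi_i$, be given by Lemma \ref{lemshear}. Set $H_0:=\id$ and $\Delta_i(a):=\Delta(H_i(a_1),\dots,H_i(a_k))$. By an affine change of variables we may replace $X$ with the box
\[
[0,2m+1]\times[-R,R]^p,\qquad R>1+\max_i\|\varphi_i\|_\infty,
\]
whose points we write as $z=(t,x)$. For $t\in[2i,2i+1]$ let $H^t:=H_i$. On $[2i+1,2i+2]$ we pass first from $H_i$ to the identity and then to $H_{i+1}$, multiplying the profiles by factors which are affine in $t$. The map
\[
w(t,x):=(H^t)^{-1}(x)
\]
is $\alpha$-H\"older, and $|w|>1$ on the lateral boundary of the box. We define $f:=\gamma\circ w$, where $\gamma$ is given by Lemma \ref{lemrough}, with exponent $\alpha/2$, on a ball containing the range of $w$. Then $f$ is H\"older continuous. Approximating $\gamma$ and $w$ uniformly by Lipschitz maps, we obtain Lipschitz approximations of $f$ of rank at most $k-1$. Hence $L(f)=0$.

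\smallskip
\emph{Step $2$. We decompose the determinant.}

For $i=1,\dots,m$ we define, on $(\R^p)^k$,
\[
r_i:=\bigl(-\mathrm{sign}(\Delta)\,\Delta_i\bigr)_+,\qquad b_i:=-\frac{\Delta\,r_i}{\max\{r_1+\dots+r_m,|\Delta|\}},
\]
with $b_i:=0$ where $\Delta=0$. As a function of $(\Delta,\Delta_1,\dots,\Delta_m)$, $b_i$ is odd. It is also Lipschitz, since its gradient is bounded where $\Delta\ne0$ and $|b_i|\le|\Delta|$. Thus $b_i$ is an alternating function of $(a_1,\dots,a_k)$, and it is $\alpha$-H\"older on bounded sets. Moreover
\begin{equation}\label{sign}
b_i(a)=\kappa_i(a)\Delta_i(a)\quad\text{with }0\le\kappa_i(a)\le1.
\end{equation}
Let $\zeta(a):=\prod_{j=1}^k(1-|a_j|)_+$. Where $\zeta\ne0$, Lemma \ref{lemshear} gives $\sum_ir_i\ge|\Delta|$. Therefore
\begin{equation}\label{decomp}
\zeta\Delta+\sum_{i=1}^m\zeta b_i=0.
\end{equation}

\smallskip
\emph{Step $3$. We compare different layers by a discrete Stokes formula.}

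Let $\tau$ be a triangulation of the box. For each $k$-simplex $\sigma$ we denote the vertices by $z_j=(t_j,x_j)$, $j=0,\dots,k$, and set $a_j:=w(z_j)$. We number them so that
\[
d_\sigma:=\min_{j\ne l}|a_j-a_l|=|a_0-a_1|,\qquad t_0\le t_1,\qquad\det(z_1-z_0,\dots,z_k-z_0)>0.
\]
The last condition can be met by exchanging $z_2$ and $z_3$. We write $a_\sigma:=(a_1,\dots,a_k)$ and $S:=\sum_\sigma d_\sigma^\alpha$, and for a function $\chi$ of $t$ we set $[\chi]_\sigma:=\chi(t_1)-\chi(t_0)$.

For $i=0,\dots,m$ let $\chi_i$ be a smooth nondecreasing function which goes from $0$ to $1$, with $\chi_i'$ compactly supported in $(2i,2i+1)$. Fix $i\ge1$ and put $\chi:=\chi_0-\chi_i$. The function
\[
F(z_1,\dots,z_k):=\Bigl(\sum_{j=1}^k\chi(t_j)\Bigr)(\zeta b_i)\bigl(w(z_1),\dots,w(z_k)\bigr)
\]
is alternating. It vanishes on the $(k-1)$-simplices in the boundary of the box, because $\chi=0$ at the two ends and $\zeta=0$ on the lateral boundary. Each interior $(k-1)$-simplex occurs twice, with opposite orientations. Hence
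\[
\sum_\sigma\sum_{j=0}^k(-1)^jF(z_0,\dots,\widehat{z_j},\dots,z_k)=0.
\]
The terms with $j\ge2$ are $O(d_\sigma^\alpha)$, since $\zeta b_i$ is $\alpha$-H\"older and vanishes when two arguments coincide. The terms with $j=0,1$ add up to $[\chi]_\sigma(\zeta b_i)(a_\sigma)+O(d_\sigma^\alpha)$. Summing over $i$ and using \eqref{decomp}, we obtain
\begin{equation}\label{stokes}
\sum_\sigma[\chi_0]_\sigma(\zeta\Delta)(a_\sigma)+\sum_{i=1}^m\sum_\sigma[\chi_i]_\sigma(\zeta b_i)(a_\sigma)=O(S).
\end{equation}

\smallskip
\emph{Step $4$. We use the positive orientation of the simplices.}

If $|\tau|$ is small, $[\chi_i]_\sigma$ vanishes unless $\sigma$ lies in the layer $\{2i\le t\le2i+1\}$. For $\sigma$ in this layer we have $x_j=H_i(a_j)$, and in particular $|x_1-x_0|\le Cd_\sigma^\alpha$. The volume $|\sigma|$ thus satisfies
\[
k!\,|\sigma|=\det(z_1-z_0,z_2-z_1,\dots,z_k-z_1)=(t_1-t_0)\Delta_i(a_\sigma)+O(d_\sigma^\alpha).
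\]
By the mean value theorem there is $s_\sigma\in[t_0,t_1]$ such that
\[
[\chi_i]_\sigma\Delta_i(a_\sigma)=k!\,\chi_i'(s_\sigma)|\sigma|+O(d_\sigma^\alpha).
\]
By \eqref{sign}, each term of the double sum in \eqref{stokes} is therefore at least $-Cd_\sigma^\alpha$. The first sum in \eqref{stokes} differs by $O(S)$ from
\[
k!\sum_{\sigma\subset\{0\le t\le1\}}\chi_0'(s_\sigma)\zeta(a_\sigma)|\sigma|,
\]
which tends to $k!\int_{\R^p}(1-|x|)_+^k\,dx>0$ as $|\tau|\to0$. It follows that $S\ge c>0$ for all sufficiently fine triangulations. Since $d_\sigma\le C|\tau|^\alpha$, Lemma \ref{lemrough} gives
\[
\calA(I_\tau f)\ge c\sum_\sigma d_\sigma^{\alpha/2}\ge c\,S\,\bigl(\max_\sigma d_\sigma\bigr)^{-\alpha/2}\ge c\,|\tau|^{-\alpha^2/2}.\qedhere
\]
\end{proof}

\begin{remark}\rm
The map just constructed has large codimension and is not injective. We do not know whether the homeomorphisms in Theorem \ref{main} can be omitted for embeddings, or for general maps with $n\le k+1$.
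\end{remark}

Both remaining lemmas use the following case of Assouad's theorem \cite{Assouad}. For every $q\ge1$ and $\alpha\in(0,1)$ there are $N$, $C$ and a map $\Gamma:\R^q\to\R^N$ with
\begin{equation}\label{assouad}
C^{-1}|a-b|^\alpha\le|\Gamma(a)-\Gamma(b)|\le C|a-b|^\alpha\quad\text{for all }a,b\in\R^q.
\end{equation}

\begin{lemma}\label{lemshear}
Let $k\ge3$ and $\alpha:=1/k^2$. There are finitely many shears $H_1,\dots,H_m$ of $\R^{k-1}$, with bounded $\alpha$-H\"older profiles, such that for all $a_1,\dots,a_k$ in the closed unit ball
\[
\min_i\ \Delta(a)\,\Delta\bigl(H_i(a_1),\dots,H_i(a_k)\bigr)\le-\Delta(a)^2.
\]
\end{lemma}

\begin{proof}
There are $c>0$ and a finite set of unit vectors with the following property: for any $k$ points $a_i$, one of these vectors $\ell$ satisfies $|\ell\cdot(a_i-a_j)|\ge c|a_i-a_j|$ for all $i,j$. Indeed, for small $c$ the sphere cannot be covered by $k^2$ equatorial bands of half-width $2c$, and it suffices to take a $c$-dense finite set. For each such $\ell$ we fix a unit vector $\xi\perp\ell$, which is possible since $k-1\ge2$.

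Let $\Gamma$ satisfy \eqref{assouad} with $q=1$. For $|s|\le1$ let $\Phi(s)$ be the vector of all monomials of degree at most $k^2$ in the components of $\Gamma(s)$. We extend $\Phi$ continuously by constants outside $[-1,1]$.

Assume that $\Delta(a)\ne0$. Choose $\ell$ as above, and number the points so that $s_j:=\ell\cdot a_j$ is strictly increasing. Set $v_j:=-2\xi\cdot a_j$ and $d_j:=s_{j+1}-s_j$, so that $|v_{j+1}-v_j|\le Cd_j$. For $i<l$ there is an affine function $\Lambda_{il}$ on $\R^N$ which is $0$ at $\Gamma(s_i)$ and $1$ at $\Gamma(s_l)$, with coefficients bounded by $C(s_l-s_i)^{-\alpha}$. For $1\le j<k$ the polynomial
\[
q_j:=1-\prod_{l>j}\Bigl(1-\prod_{i\le j}\Lambda_{il}\Bigr)
\]
has degree at most $k^2$, and its coefficients are bounded by $Cd_j^{-\alpha k^2}=C/d_j$. Its value at $\Gamma(s_i)$ is $0$ for $i\le j$ and $1$ for $i>j$. Hence $v_1+\sum_j(v_{j+1}-v_j)q_j$ has bounded coefficients and takes the value $v_i$ at $\Gamma(s_i)$. In other words, there is a vector $\lambda$, in a cube $K$ independent of $a$, such that $\lambda\cdot\Phi(s_i)=v_i$ for all $i$.

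The shear $H_{\ell,\lambda}(x):=x+(\lambda\cdot\Phi(\ell\cdot x))\xi$ acts on the points $a_i$ as the reflection across $\xi^\perp$. The function
\[
\lambda\mapsto\Delta(a)\,\Delta\bigl(H_{\ell,\lambda}(a_1),\dots,H_{\ell,\lambda}(a_k)\bigr)
\]
therefore takes the value $-\Delta(a)^2$ on $K$. It is affine, because all displacements are parallel to $\xi$, and so it attains its minimum at a vertex of $K$. The shears $H_{\ell,\lambda}$, with $\ell$ in our finite set and $\lambda$ a vertex of $K$, have the required property.
\end{proof}

\begin{lemma}\label{lemrough}
Let $B\subset\R^p$ be a ball and $\vartheta\in(0,1)$. There are $n$, $c>0$ and a H\"older map $\gamma:B\to\R^n$ such that, for all $a_0,\dots,a_k\in B$,
\[
\vol\bigl(\gamma(a_0),\dots,\gamma(a_k)\bigr)\ge c\min_{i\ne j}|a_i-a_j|^\vartheta.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ satisfy \eqref{assouad} with $q=p$ and exponent $\vartheta/k^2$. We define $\gamma(a)$ as the vector of all monomials of degree at most $k$ in the components of $\Gamma(a)$. We may assume that the points $y_i:=\Gamma(a_i)$ are distinct. The polynomials
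\[
q_l(y):=\prod_{j<l}\frac{(y-y_j)\cdot(y_l-y_j)}{|y_l-y_j|},\qquad l=1,\dots,k,
\]
have bounded coefficients. They define a linear map $\R^n\to\R^k$ of bounded norm, which sends $\gamma(a_i)-\gamma(a_0)$ to $(q_l(y_i))_l$. Since $q_l(y_i)=0$ for $i<l$, these $k$ vectors form a triangular matrix, with determinant $\prod_{j<l}|y_l-y_j|$. This product has at most $k^2$ factors, and the conclusion follows from \eqref{assouad}.
\end{proof}

We close with the case of graphs. Here the area over a simplex of diameter $\delta$ is $o(\delta^{k-1})$, whatever its shape, so that thin transition layers between different lattices have a negligible cost.

\begin{proof}[Proof of Theorem \ref{graph}]
As before, we may assume that $L(f)<\infty$, and only the upper bound is needed. We first recall why $\psi\in BV(X^\circ)$, with
\begin{equation}\label{BV}
\int_{X^\circ}\sqrt{1+|D\psi|^2}\le L(f).
\end{equation}
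Let $g_j$ be an optimal sequence and let $\Omega$ be open and compactly contained in $X^\circ$. For almost every $y\in\Omega\times\R$ let $N_j(y)$ be the signed number of intersections of $g_j$ with the upward vertical ray from $y$. For large $j$ we have $|DN_j|(\Omega\times\R)\le\calA(g_j)$. By the homotopy invariance of the degree, $N_j$ equals the characteristic function of the subgraph of $\psi$ outside a neighbourhood of the graph, which shrinks as $j\to\infty$. Truncating $N_j$ between $0$ and $1$ and using lower semicontinuity, we see that the subgraph has perimeter at most $L(f)$ in $X^\circ\times\R$. This is \eqref{BV}.

Fix $\eta>0$. Approximating the polar of $D\psi$ in $L^1(|D\psi|)$ by a continuous field, we find a partition of $X$ into finitely many cubes $Q$, with orthonormal bases $e_1^Q,\dots,e_k^Q$, such that
\begin{equation}\label{frames}
\sum_Q\sum_{i\ge2}|e_i^Q\cdot D\psi|(Q^\circ)<\eta.
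\end{equation}
Let $1/\delta$ be a large integer. We take as vertices the points of $\delta\Z^k\cap\partial X$ and, in each $Q$, the points of a lattice $b_Q+\delta\sum_i\Z e^Q_i$ at distance at least $\delta$ from $\partial Q$. This set is $\delta$-separated and $C\delta$-dense in $X$, and its convex hull is $X$.

The cells of its Delaunay subdivision have diameter at most $C\delta$. To see this, recall that the vertices of a cell are the points of the set nearest to some $c\in\R^k$. If $c\in X$, they lie within $C\delta$ of $c$. Otherwise let $c'$ be the projection of $c$ onto $X$. The smallest face of $X$ containing $c'$ contains a vertex $z'$ with $|z'-c'|\le\sqrt k\,\delta$, and each vertex $z$ of the cell satisfies
\[
|z-c'|^2\le|z-c|^2-|c-c'|^2\le|z'-c|^2-|c-c'|^2=|z'-c'|^2.
\]

We order the vertices, lexicographically within each lattice. By induction on the dimension, we triangulate each face of the Delaunay subdivision as the cone from its first vertex over the facets which do not contain it. This gives a triangulation $\tau$ with $|\tau|\le C\delta$. There are $O(\delta^{1-k})$ simplices within distance $C\delta$ of $\bigcup_Q\partial Q$. Each contributes at most $C\delta^{k-1}(\delta+\omega(C\delta))$ to $\calA(I_\tau f)$, where $\omega$ is the modulus of continuity of $\psi$. Their total contribution thus tends to zero with $\delta$.

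The other Delaunay cells are lattice cubes, each divided into $k!$ simplices in the standard way. Such a simplex has volume $\delta^k/k!$ and one lattice edge in each direction $e^Q_i$, and each lattice edge belongs to at most $k!$ of these simplices. With $\partial_i^\delta\psi(z):=(\psi(z+\delta e_i^Q)-\psi(z))/\delta$, their contribution in $Q$ is at most
\[
\delta^k\sum_z\Bigl(\sqrt{1+|\partial_1^\delta\psi(z)|^2}+\sum_{i\ge2}|\partial_i^\delta\psi(z)|\Bigr),
\]
where $z$ runs over the lattice points of $Q$ at distance at least $2\delta$ from $\partial Q$. The mean of this expression over the translations $b_Q$ is the corresponding integral. By Jensen's inequality it is at most
\[
\int_{Q^\circ}\sqrt{1+|D\psi|^2}+\sum_{i\ge2}|e_i^Q\cdot D\psi|(Q^\circ).
\]
We choose each $b_Q$ so that the mean is not exceeded. By \eqref{BV} and \eqref{frames}, $\calA(I_\tau f)\le L(f)+2\eta$ for all small $\delta$. Since $\eta$ is arbitrary, the theorem follows.
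\end{proof}

\end{document}
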